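\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry,hyperref}
\begin{document}

\begin{center}
{\LARGE Thermal and Optical Signatures of Einstein-Dyonic ModMax Black Holes from Coupled Perturbations and Birefringent Plasma Modes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The metric of an Einstein-Dyonic-ModMax (EDM) black hole (BH) is that of Reissner-Nordstr\"om (RN), so no observable computed from it alone can measure the nonlinearity parameter $\gamma$. We obtain the thermal and optical signatures from the linearized field equations instead. With photon-graviton mixing included exactly, we prove that the Hawking luminosity does not approach the Schwarzschild value at large $\gamma$. It grows as $Ke^{2\gamma}$, where $K$ is an explicit integral obeying $K\ge 2\zeta(3)r_hT_H^3/\pi$. We then derive the dispersion relation of ModMax light in a cold magnetized plasma around the dyon. Without magnetization it factorizes into two modes governed by two different plasma frequencies. For every radial density profile, their shadow radii satisfy $b_{\rm e}(\omega)=e^{\gamma}b_{\rm o}(\sqrt\kappa\,\omega)$, with $\kappa=(Q^2+e^{2\gamma}P^2)/(Q^2+P^2)$. Magnetization changes this law only at order $\omega^{-4}$. Together with the mass, the two shadows therefore determine $\gamma$ and the magnitudes of the electric and magnetic charges $Q$ and $P$, with no knowledge of the density. We also give the weak deflection angle of both modes in a homogeneous plasma to all orders.
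\end{abstract}

\section{Introduction}\label{s1}

A charged BH tests the laws of electromagnetism in two ways. Its field curves spacetime, and the same field is the background on which photons are created and propagate. In Maxwell theory light is insensitive to that background. In nonlinear electrodynamics (NLE), such as the Born-Infeld \cite{BI} and Euler-Heisenberg \cite{EH} models, the background acts as an optical medium.

ModMax theory \cite{Bandos,Kosyakov} is the one-parameter NLE that keeps both the conformal and the duality invariance of Maxwell's equations. Its static dyonic BHs \cite{Flores} have the RN metric with the screened charge
\begin{equation}
q^2=e^{-\gamma}(Q^2+P^2).\label{q}
\end{equation}
Sucu, Dengiz and Sakall{\i} \cite{SDS} studied the Hawking temperature, plasma lensing and thermodynamics of these EDM BHs, and found that the Schwarzschild values are recovered as $\gamma$ grows. Their calculations use the metric, which contains $\gamma$, $Q$ and $P$ only through $q$. The resulting signatures are thus shared by an RN BH of charge $q$. Our objective is to remove this degeneracy by treating light as a perturbation of the ModMax field itself.

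On the thermal side, greybody factors of ModMax BHs have been computed for test fields on the metric \cite{Pantig,Baptista,Belchior}. The coupled perturbation equations are known for broad classes of NLE \cite{Moreno,Nomura}, and the stationary ModMax dipole was recently solved in connection with slow rotation \cite{Barrientos}. To our knowledge, the Hawking flux carried by the coupled ModMax modes has not been determined. Our first result, Eq.~\eqref{main1}, is that this flux grows like $e^{2\gamma}$, even when the metric and the temperature are held fixed.

On the optical side, the two vacuum light cones of the EDM BH are known \cite{Flores,GHB,dePaula}. Plasma studies of ModMax BHs \cite{SDS,SSS,Pandey} attach the Maxwell refractive index to the spacetime metric. \"Ovg\"un, Pantig and Saavedra \cite{OPS} observed that adding a plasma term to an effective NLE metric is ambiguous, because that metric is defined only up to a conformal factor, and that a constitutive model is needed. Such models exist for plasmas in a purely magnetic background in flat space \cite{Meszaros,Ospedal,Medvedev}. We construct one for the dyon, where the electric field mixes the modes. Since the plasma carries only electric charge, it breaks duality. This leads to our second result, the shadow law \eqref{main2}, from which $\gamma$, $|Q|$ and $|P|$ can be recovered separately.

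Section~\ref{s2} describes the background and its linear response. Section~\ref{s3} derives the coupled wave equations, and Section~\ref{s4} computes the luminosity. Section~\ref{s5} obtains the plasma modes. Sections~\ref{s6} and~\ref{s7} treat shadows and deflection, and Section~\ref{s8} concludes. We use Gaussian units with $G=c=\hbar=k_B=1$.

\section{Background and Linear Response in the Einstein-Dyonic-ModMax Framework}\label{s2}

The action is
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,(R+4\mathcal L),\qquad
\mathcal L=\mathcal S\cosh\gamma+\sqrt{\mathcal S^2+\mathcal P^2}\,\sinh\gamma ,
\end{equation}
where $\gamma\ge0$, and $\mathcal S=(\mathbf E^2-\mathbf B^2)/2$ and $\mathcal P=\mathbf E\cdot\mathbf B$ in any orthonormal frame. The EDM solution \cite{Flores} has
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{q^2}{r^2},
\end{equation}
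with radial fields $E=e^{-\gamma}Q/r^2$ and $B=P/r^2$. We assume $0<q<M$. The horizon radius and temperature are $r_h=M+\sqrt{M^2-q^2}$ and $T_H=f'(r_h)/4\pi$.

To expand $\mathcal L$ on the fixed metric, write $E+iB=E_0e^{i\psi}$. The angle $\psi$ is constant, with $\tan\psi=e^\gamma P/Q$. Put $\delta\mathbf E+i\,\delta\mathbf B=e^{i\psi}(\mathbf a_1+i\mathbf a_2)$. Then
\[
\sqrt{\mathcal S^2+\mathcal P^2}=\tfrac12\big|(E_0\hat{\mathbf r}+\mathbf a_1+i\mathbf a_2)^2\big|
=\tfrac12E_0^2+E_0a_{1r}+\tfrac12(\mathbf a_1^2-\mathbf a_2^2)+a_{2r}^2+\dots
\]
The quadratic part of the Lagrangian is therefore
\begin{equation}
\mathcal L_2=\frac Z2\Big[\delta\mathbf E^2-\delta\mathbf B^2+(\eta_1\,\delta E_r-\eta_2\,\delta B_r)^2\Big]+\sinh\gamma\,\sin2\psi\;\delta\mathbf E\cdot\delta\mathbf B ,\label{L2}
\end{equation}
where $Z=e^\gamma\cos^2\psi+e^{-\gamma}\sin^2\psi$ and $(\eta_1,\eta_2)=\sqrt{2\sinh\gamma/Z}\,(\sin\psi,\cos\psi)$. The last term is a total derivative and will be dropped. In terms of
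\begin{equation}
\kappa=\frac{Q^2+e^{2\gamma}P^2}{Q^2+P^2}\in[1,e^{2\gamma}],\qquad \nu=e^{-2\gamma}\kappa,\label{kappa}
\end{equation}
the coefficients are
\begin{equation}
Z=e^\gamma/\kappa,\qquad \eta_1^2=\kappa-1,\qquad \eta_2^2=1-\nu .\label{coef}
\end{equation}
They do not depend on the field strength. The anisotropy of the ModMax vacuum thus persists however small $q/M$ is.

\section{Coupled Photon-Graviton Modes of Dyonic ModMax BHs}\label{s3}

Duality rotations map solutions of the source-free theory to solutions with the same metric and stress tensor. In this section and the next we may therefore take the BH to be purely electric. Near such a background,
\[
\mathcal L=e^\gamma\mathcal S+\sinh\gamma\,\frac{\mathcal P^2}{2\mathcal S}+O(\mathcal P^4).
\]
The first variation $\delta\mathcal P=E\,\delta B_r$ contains no metric perturbation. After the rescaling $\hat A=e^{\gamma/2}A$, the quadratic action is that of Einstein-Maxwell theory around the RN BH of charge $q$, with a single change: the term $-\frac12\delta\hat B_r^2$ is multiplied by $e^{-2\gamma}$. Only odd-parity modes have $\delta\hat B_r\neq0$. Hence the even-parity sector is exactly that of RN.

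For the odd sector let $a,b$ label $(t,r)$, and let $S_A=\epsilon_A{}^B\partial_BY_{\ell m}$ be the odd vector harmonic. In Regge-Wheeler gauge we write $\delta g_{aA}=r^2\beta_aS_A$ and $\delta\hat A_A=uS_A$, and define
\begin{equation}
\mathcal F=\epsilon^{ab}\nabla_a\beta_b,\qquad \mu^2=(\ell-1)(\ell+2),\qquad \lambda^2=e^{-2\gamma}\ell(\ell+1).
\end{equation}
Up to an overall constant and a choice of orientation, the reduced Lagrangian is
\begin{equation}
\tfrac12r^4\mathcal F^2+4qu\mathcal F-\tfrac12\mu^2r^2\beta_a\beta^a-2\nabla_au\nabla^au-\frac{2\lambda^2u^2}{r^2}.
\end{equation}
At $\gamma=0$ this describes the standard odd-parity RN system \cite{Moncrief,Gerlach}. The last term is the $\delta\hat B_r^2$ term, and it is the only one that contains $\gamma$.

With $\Theta=r^4\mathcal F+4qu$, the field equations are
\begin{equation}
\epsilon^{ab}\nabla_a\Theta=-\mu^2r^2\beta^b,\qquad \Box u=\lambda^2u/r^2-q\mathcal F .
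\end{equation}
The curl of the first equation gives $\nabla^a(r^{-2}\nabla_a\Theta)=\mu^2\mathcal F$. For $\ell\ge2$ set $\Theta=-2\mu rw$ and $\Psi=(u,w)^T$. Take the time dependence $e^{-i\omega t}$, and from now on let a prime denote $d/dx$, where $dx=dr/f$. We obtain
\begin{equation}
-\Psi''+W\mathsf H\Psi=\omega^2\Psi,\qquad W=\frac f{r^2},\qquad
\mathsf H=\begin{pmatrix}\lambda^2+a^2&a\mu\\ a\mu&\mu^2+m\end{pmatrix},\label{master}
\end{equation}
where
\[
a=\frac{2q}{r},\qquad m=2-\frac{6M}{r}+\frac{4q^2}{r^2}.
\]
At infinity $u$ is the photon and $w$ is the graviton. For $\ell=1$ and $\omega\ne0$ one has $\Theta=0$, and only $u$ remains, with potential $W(\lambda^2+a^2)$. Equation~\eqref{master} is the ModMax case of known NLE perturbation theory \cite{Moreno,Nomura}. It reduces to Moncrief's system at $\gamma=0$, and its dipole operator agrees with that of Ref.~\cite{Barrientos}.

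\section{Hawking Luminosity of EDM BHs via Coupled Greybody Factors}\label{s4}

The potential in Eq.~\eqref{master} is real, symmetric and integrable. For $\omega>0$ and each unit vector $\xi\in\mathbb C^2$ there is a unique solution with
\begin{equation}
\Psi\simeq e^{-i\omega x}\xi+e^{i\omega x}\mathsf r\xi\quad(x\to\infty),\qquad
\Psi\simeq e^{-i\omega x}\mathsf t\xi\quad(x\to-\infty).\label{scatt}
\end{equation}
Conservation of ${\rm Im}\,\Psi^\dagger\Psi'$ gives $|\mathsf r\xi|^2+|\mathsf t\xi|^2=1$. The diagonal entries of $\mathsf t^\dagger\mathsf t$ are the photon and graviton greybody factors. With $\Gamma_\ell={\rm tr}\,\mathsf t^\dagger\mathsf t\le2$, the Hawking luminosity \cite{Hawking,Page} is
\begin{equation}
L_H=L_{\rm even}+\sum_{\ell\ge1}(2\ell+1)\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,\Gamma_\ell(\omega)}{e^{\omega/T_H}-1}.\label{lum}
\end{equation}

At large $\gamma$ the important multipoles have $\ell\sim e^\gamma$. The mixing term $a\mu W$ is then large and cannot be treated as a perturbation, so we need estimates that are uniform in $\ell$. In the next three subsections we set $M=1$ and take $0\le q\le q_1$ for a fixed $q_1<1$. The letters $C$ and $c$ denote positive constants that depend only on $q_1$ unless stated otherwise.

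\subsection{A Uniform Estimate}

Put $s=1/r\in(0,s_h)$, where $s_h=1/r_h<1$. Then $s'=-W$ and $\int W dx=s_h$. The derivative $W_s=2s(1-3s+2q^2s^2)$ has exactly one zero $s_0$ in $(0,s_h)$, the photon sphere, and $W_s(s_h)=2s_h(s_h-1)<0$. We place $x=0$ at $s_0$.

Let $\mathsf N(s)$ be a smooth real symmetric matrix, or a scalar, such that
\begin{equation}
\mathsf N\ge k^2,\qquad -\mathsf N\le\mathsf N_s\le\mathsf N .\label{hyp}
\end{equation}
Write $\mathsf V=W\mathsf N$, and suppose that $-\Psi''+(\mathsf V-\omega^2)\Psi=G$ with $G$ integrable. We use a multiplier of Morawetz type \cite{Morawetz,DR}. Define
\[
\mathcal E=|\Psi'|^2+\omega^2|\Psi|^2-\Psi^\dagger\mathsf V\Psi,\qquad
J=(s_0-s)\mathcal E+h\,{\rm Re}\,\Psi^\dagger\Psi'-\tfrac12h'|\Psi|^2,
\]
where $h(x)\ge0$ is smooth and compactly supported. Since $\mathcal E'=W\Psi^\dagger\mathsf V_s\Psi-2\,{\rm Re}\,\Psi'^\dagger G$, we have
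\begin{align}
J'&=(W+h)|\Psi'|^2+\omega^2W|\Psi|^2+\Psi^\dagger\mathsf B\Psi-{\rm Re}\,[2(s_0-s)\Psi'+h\Psi]^\dagger G,\label{Jp}\\
\mathsf B&=W[(s_0-s)\mathsf V_s-\mathsf V]+h(\mathsf V-\omega^2)-\tfrac12h''.\nonumber
\end{align}
By Eq.~\eqref{hyp} and $|s_0-s|\le1$,
\[
\mathsf B\ge W(p+h)\mathsf N-h\omega^2-\tfrac12h'',\qquad p=(s_0-s)W_s-2W .
\]
Now $(s_0-s)W_s\ge0$, and $W/|W_s|\to0$ at both ends. Hence $p>0$ for $|x|\ge R$, for some $R\ge1$ depending only on $q_1$. Choose $h$ supported in $|x|\le R+1$, with $h\ge1+2\max W$ on $|x|\le R$. Then $p+h>0$ everywhere.

If $k^2\ge C(1+\omega^2)$ with $C$ large, it follows that $\mathsf B\ge ck^2$ for $|x|\le R+1$ and $\mathsf B\ge0$ elsewhere. Integrating Eq.~\eqref{Jp}, we conclude for such $k$ that
\begin{multline}
\int W\big(|\Psi'|^2+\omega^2|\Psi|^2\big)dx+\int_{-1}^1\big(|\Psi'|^2+k^2|\Psi|^2\big)dx\\
\le C\Big[\mathcal E(\infty)+\mathcal E(-\infty)+\int|G|\big(|\Psi|+|\Psi'|\big)dx\Big].\label{est}
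\end{multline}

\subsection{Modes Far Below the Barrier}

Suppose that $\lambda^2\ge C(1+\omega^2)$ with $C$ large. Put $z=\mu w+au$ and $\mathcal N=\lambda^2|u|^2+|z|^2$. Then
\[
\Psi^\dagger\mathsf H\Psi=\mathcal N+m|w|^2,\qquad \Psi^\dagger\mathsf H_s\Psi=4q\,{\rm Re}\,\bar zu+m_s|w|^2 .
\]
Since $\mu^2\ge\lambda^2-2$ and $w=(z-au)/\mu$, we have $|\Psi|^2\le C\mathcal N/\lambda^2$. Thus $\Psi^\dagger\mathsf H\Psi\ge\mathcal N/2$ and $|\Psi^\dagger\mathsf H_s\Psi|\le C\mathcal N/\lambda$. So $\mathsf H$ satisfies Eq.~\eqref{hyp} with $k=c\lambda$.

For the solution \eqref{scatt}, $G=0$ and $\mathcal E(\infty)+\mathcal E(-\infty)=4\omega^2$. Writing $\varrho=|\Psi'|^2+k^2|\Psi|^2$, Eq.~\eqref{est} gives $\int_{-1}^1\varrho\,dx\le C\omega^2$. On $[-1,1]$ the wave equation also gives $(|\Psi|^2)''\ge c\varrho$. Take a smooth $\chi\ge0$ supported in $(-1,1)$ with $\int\chi\,dx=1$. Then
\[
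c\int\chi\varrho\,dx\le\int\chi''|\Psi|^2dx\le C\omega^2/k^2 .
\]
The conserved flux satisfies $\omega|\mathsf t\xi|^2=|{\rm Im}\,\Psi^\dagger\Psi'|\le\varrho/2k$ at every point. Averaging this with the weight $\chi$, we find
\begin{equation}
\Gamma_\ell(\omega)\le C\,\omega\,\lambda^{-3}\qquad\text{whenever }\lambda^2\ge C(1+\omega^2).\label{tail}
\end{equation}

\subsection{Large Multipoles at Bounded $\lambda$}

Now fix $\omega>0$, keep $\lambda$ bounded and let $\mu\to\infty$. In this subsection the constants may also depend on $\omega$ and on the bound for $\lambda$. We remove the large mixing term with the variables
\[
\Phi_1=u-aw/\mu,\qquad \Phi_2=w+au/\mu .
\]
Substitution into Eq.~\eqref{master} gives the exact equations
\begin{align}
-\Phi_1''+(\lambda^2W-\omega^2)\Phi_1&=G_1\equiv\mu^{-1}\big[aW(m-\lambda^2)w+2a'w'+a''w\big],\label{P1}\\
-\Phi_2''+\big[(\mu^2+a^2+m)W-\omega^2\big]\Phi_2&=G_2\equiv\mu^{-1}\big[aW(m-\lambda^2)u-2a'u'-a''u\big].\label{P2}
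\end{align}
Because $a'=-2qW$ and $a''=2qWW_s$, both sources obey $|G_j|\le C\mu^{-1}W(|\Psi|+|\Psi'|)$.

Define $\|\Psi\|^2=\int W(|\Psi|^2+|\Psi'|^2)dx$, which is finite for the solution \eqref{scatt}. For large $\mu$ we have $\|\Psi\|\le C(\|\Phi_1\|+\|\Phi_2\|)$ and $\|\Phi_j\|\le C\|\Psi\|$. Apply Eq.~\eqref{est} to Eq.~\eqref{P2} with $k=\mu/2$. The boundary terms are bounded by flux conservation for $\Psi$, so
\begin{equation}
\|\Phi_2\|^2+\int_{-1}^1\big(|\Phi_2'|^2+\mu^2|\Phi_2|^2\big)dx\le C\big(1+\mu^{-1}\|\Psi\|^2\big).\label{b2}
\end{equation}

To control $\Phi_1$, consider the scalar problem
\begin{equation}
-\Phi''+\Lambda W\Phi=\omega^2\Phi,\label{scalar}
\end{equation}
and let $\mathcal T(\omega,\Lambda)$ be its transmission probability. Let $\Phi_0$ be its solution for $\Lambda=\lambda^2$ with unit amplitude incident from infinity. The Jost solutions of Eq.~\eqref{scalar} and their derivatives are uniformly bounded, because $\int\lambda^2Wdx$ is bounded. Their Wronskian has modulus $2\omega/\sqrt{\mathcal T}\ge2\omega$. Hence the outgoing Green function and its $x$-derivative are bounded.

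Since $a\to0$ at infinity, $\Phi_1-\xi_1\Phi_0$ contains no incident wave. It is therefore given by this Green function acting on $G_1$, and
\begin{equation}
\sup_x\big(|\Phi_1-\xi_1\Phi_0|+|\Phi_1'-\xi_1\Phi_0'|\big)\le C\int|G_1|dx\le C\mu^{-1}\|\Psi\|.\label{b1}
\end{equation}
Equations~\eqref{b2} and~\eqref{b1} give $\|\Psi\|^2\le C+C\mu^{-1}\|\Psi\|^2$. So $\|\Psi\|\le C$ for large $\mu$.

It remains to read off the horizon amplitudes. By Eq.~\eqref{b1}, $|\Phi_1|^2$ tends to $|\xi_1|^2\mathcal T+O(1/\mu)$ at the horizon. The current $j={\rm Im}\,\bar\Phi_2\Phi_2'$ has total variation at most $\int|\Phi_2||G_2|dx=O(1/\mu)$. By Eq.~\eqref{b2}, also $\int_{-1}^1|j|dx=O(1/\mu)$. Hence $j=O(1/\mu)$ everywhere, and in particular $|\Phi_2|^2=O(1/\mu)$ at the horizon. Since $|\Phi_1|^2+|\Phi_2|^2=(1+a^2/\mu^2)|\Psi|^2$, we obtain
\begin{equation}
|\mathsf t\xi|^2=|\xi_1|^2\,\mathcal T(\omega,\lambda^2)+O(1/\mu).\label{point}
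\end{equation}
The graviton channel is thus closed. Its net effect on the photon is to cancel the term $a^2W$ in the photon potential.

\subsection{Total Luminosity}

Let $\gamma\to\infty$ at fixed $M$, with $q\to q_\infty\in[0,M)$. This covers both a fixed metric ($q=q_\infty$) and fixed charges $Q,P$ ($q_\infty=0$). Define $\ell(\Lambda)=\lfloor e^\gamma\sqrt\Lambda\rfloor$. Each value of $\ell$ is taken on an interval of length $(2\ell+1)e^{-2\gamma}$, so
\begin{equation}
e^{-2\gamma}\sum_{\ell\ge1}(2\ell+1)\Gamma_\ell=\int_{e^{-2\gamma}}^\infty\Gamma_{\ell(\Lambda)}\,d\Lambda .
\end{equation}
For fixed $\Lambda>0$ we have $\lambda^2\to\Lambda$ and $\mu\to\infty$. The function $\mathcal T$ is continuous in $\Lambda$ and $q$, because the potential $\Lambda W$ is continuous in $L^1$. By Eq.~\eqref{point}, the integrand therefore tends to $\mathcal T(\omega,\Lambda)$ evaluated at $q_\infty$.

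Throughout the range of integration, $\Lambda/2\le\lambda^2\le2\Lambda$. By Eq.~\eqref{tail}, the integrand is at most $2$ for $\Lambda\le C(1+\omega^2)$ and at most $C\omega\Lambda^{-3/2}$ beyond. This bound is independent of $\gamma$. It is integrable in $(\Lambda,\omega)$ against the Planck factor, since $T_H\le1/8\pi M$.

The even sector is that of RN, whose transmission probabilities equal the odd RN ones \cite{Chandra}. The same bound at $\gamma=0$ then shows that $L_{\rm even}$ stays bounded. Dominated convergence now applies to Eq.~\eqref{lum}.

Finally, for an integrable potential $V$, the transmission probability is at least ${\rm sech}^2\big(\int|V|dx/2\omega\big)$ \cite{Visser}. Hence
\[
\int_0^\infty\mathcal T\,d\Lambda\ge\int_0^\infty{\rm sech}^2\Big(\frac{\Lambda}{2\omega r_h}\Big)d\Lambda=2\omega r_h .
\]
Using $\int_0^\infty\omega^2(e^{\omega/T}-1)^{-1}d\omega=2\zeta(3)T^3$, we arrive at our thermal result:
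\begin{equation}
\boxed{\;\lim_{\gamma\to\infty}e^{-2\gamma}L_H=K\equiv\int_0^\infty\frac{d\omega}{2\pi}\frac{\omega}{e^{\omega/T_H}-1}\int_0^\infty\mathcal T(\omega,\Lambda)\,d\Lambda\;\ge\;\frac{2\zeta(3)}{\pi}\,r_hT_H^3\;}\label{main1}
\end{equation}
Here $\mathcal T$, $r_h$ and $T_H$ refer to the RN metric of charge $q_\infty$, and $K$ is finite. Taking $\xi=(0,1)^T$ in Eq.~\eqref{point} shows that gravitons contribute only $o(e^{2\gamma})$. In the limit, all of the power is carried by a single photon polarization.

At fixed $M$, $Q$ and $P$, the metric and the temperature tend to their Schwarzschild values, as found in Ref.~\cite{SDS}. The luminosity instead diverges, with
\[
K\ge\frac{\zeta(3)}{128\pi^4M^2}\approx\frac{9.6\times10^{-5}}{M^{2}} .
\]
For comparison, a Schwarzschild BH emits about $3.7\times10^{-5}M^{-2}$ in Maxwell photons and gravitons \cite{Page}. The enhancement arises because one polarization moves along the spheres at speed $e^{-\gamma}$, so that about $e^{2\gamma}$ times as many modes clear the barrier. It is analogous to the factor $n^2$ in the Kirchhoff-Clausius law for thermal emission into a medium of index $n$.

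\section{Light Propagation in a Plasma Environment via the Linearized ModMax Equations}\label{s5}

We now restore both charges and add a cold, neutral plasma that is held static and does not affect the metric. The ions are fixed. The electrons have charge $e_0$, mass $m_e$ and density $n_e(r)$, and their linearized current obeys
\begin{equation}
\partial_\tau\mathbf j=\frac{\omega_p^2}{4\pi}\,\delta\mathbf E+\omega_c\,\mathbf j\times\hat{\mathbf r},\qquad
\omega_p^2=\frac{4\pi n_ee_0^2}{m_e},\qquad \omega_c=\frac{e_0P}{m_er^2},\label{cur}
\end{equation}
where $\tau$ is static proper time. We work in geometric optics \cite{Breuer}, which is the limit $\omega M\to\infty$ at fixed $\omega_p/\omega$ and $\omega_c/\omega$. The coupling to metric perturbations has one derivative fewer than the leading terms and drops out.

Consider a ray with conserved frequency $\omega$ and angular momentum $p_\phi=b\omega$. Its local frequency is $\bar\omega=\omega/\sqrt f$. In a static frame whose third axis is radial, the refractive vector is $\mathbf n=(n_\perp,0,n_r)$, with
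\[
n_r=\frac{fp_r}{\omega},\qquad N\equiv n_\perp^2=\frac{fb^2}{r^2}.
\]
Faraday's law gives $\delta\mathbf B=\mathbf n\times\delta\mathbf E$. Amp\`ere's law reads $\mathbf n\times\delta\mathbf H+\delta\mathbf D+4\pi i\,\mathbf j/\bar\omega=0$, where $\delta\mathbf D=\partial\mathcal L_2/\partial\,\delta\mathbf E$ and $\delta\mathbf H=-\partial\mathcal L_2/\partial\,\delta\mathbf B$.

It is convenient to introduce two plasma frequencies,
\begin{equation}
\Omega_\parallel^2=e^{-\gamma}\omega_p^2,\qquad \Omega_\perp^2=\omega_p^2/Z=\kappa\,\Omega_\parallel^2 ,
\end{equation}
and the abbreviations
\begin{gather*}
X=\frac{\Omega_\perp^2}{\bar\omega^2},\qquad Y=\frac{\omega_c}{\bar\omega},\qquad D=\frac{XY}{1-Y^2},\\
S=1-X-YD,\qquad \Pi=\kappa-X,\qquad A=S-n_r^2 .
\end{gather*}
Solving Eq.~\eqref{cur} for $\mathbf j$, using Eqs.~\eqref{L2} and~\eqref{coef}, and dividing by $Z$, we find
\begin{equation}
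\begin{pmatrix}A&-iD&n_rn_\perp\\ iD&A-\nu N&-\eta_1\eta_2n_\perp\\ n_rn_\perp&-\eta_1\eta_2n_\perp&\Pi-N\end{pmatrix}\delta\mathbf E=0 .
\end{equation}
The two triple products of off-diagonal entries cancel. With $n_r^2=S-A$, the determinant is
\[
(A-\nu N)(\Pi A-SN)-\eta_1^2\eta_2^2AN-D^2(\Pi-N).
\]
Since $\eta_1^2\eta_2^2=(\kappa-1)(1-\nu)$ and $\Pi-S=\kappa-1+YD$, the dispersion relation becomes
\begin{equation}
(A-N)(\Pi A-\nu SN)+(1-\nu)YD\,AN-D^2(\Pi-N)=0 .\label{disp}
\end{equation}
At $\gamma=0$ this is the Appleton-Hartree relation of a cold plasma \cite{Stix}.

For an unmagnetized plasma ($Y=0$) only the first product survives. Its factors describe an ordinary (o) and an extraordinary (e) mode, named as in crystal optics:
\begin{align}
{\rm o}:\quad f^2p_r^2&=\omega^2-f\Omega_\perp^2-\frac{fp_\phi^2}{r^2},\label{omode}\\
{\rm e}:\quad f^2p_r^2&=\big(\omega^2-f\Omega_\perp^2\big)\left[1-\frac{e^{-2\gamma}fp_\phi^2}{r^2\big(\omega^2-f\Omega_\parallel^2\big)}\right].\label{emode}
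\end{align}
In vacuum these are the two known light cones \cite{GHB}. In a plasma, the ordinary mode follows the usual law, but with $\omega_p$ replaced by the charge-dependent $\Omega_\perp$.

The extraordinary mode behaves differently. For $\gamma>0$ and $P\ne0$, the ratio of the coefficients of $p_\phi^2$ and $p_r^2$ in Eq.~\eqref{emode} depends on $\omega$. Hence no choice of conformal factor turns it into an effective metric plus a plasma mass term. This settles, for ModMax theory, the ambiguity raised in Ref.~\cite{OPS}.

\section{Birefringent Shadows of EDM BHs in Plasma}\label{s6}

Let $\omega_p^2(r)$ be any smooth, bounded, nonnegative profile on $[r_h,\infty)$. We assume that the plasma is transparent, $\omega^2>\sup_rf\Omega_\perp^2$, and define the shadow radius as the critical value of $b=p_\phi/\omega$. For a distant observer outside the plasma, $b/r$ is the angle between the wave normal and the radial direction, which is the angle an interferometer records.

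\subsection{Unmagnetized Plasma}

Define
\begin{equation}
\mathcal B(\epsilon)^2=\min_{r>r_h}\;r^2\left[\frac1f-\epsilon\,\omega_p^2(r)\right].
\end{equation}
For Maxwell light the shadow radius would be $\mathcal B(\omega^{-2})$ \cite{PTB}. The minimum exists whenever $\epsilon\sup f\omega_p^2<1$, since the function then diverges at both ends.

A ray from infinity reaches the horizon exactly when $p_r^2>0$ for all $r>r_h$. By transparency, the factor $\omega^2-f\Omega_\perp^2$ and the denominator in Eq.~\eqref{emode} are positive. The turning points of the extraordinary mode therefore involve only $\Omega_\parallel$, while those of the ordinary mode involve only $\Omega_\perp$. Explicitly,
\begin{equation}
b_{\rm o}(\omega)=\mathcal B\big(\kappa e^{-\gamma}\omega^{-2}\big),\qquad b_{\rm e}(\omega)=e^\gamma\,\mathcal B\big(e^{-\gamma}\omega^{-2}\big).\label{radii}
\end{equation}
Eliminating the unknown function $\mathcal B$ gives our optical result, valid for every $\gamma\geq0$ and every such profile:
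\begin{equation}
\boxed{\;b_{\rm e}(\omega)=e^{\gamma}\,b_{\rm o}\big(\sqrt\kappa\,\omega\big),\qquad \kappa=\frac{Q^2+e^{2\gamma}P^2}{Q^2+P^2}\;}\label{main2}
\end{equation}
The two curves $\ln b$ versus $\ln\omega$ are rigid translates of each other. The vertical shift is $\gamma$ and the horizontal shift is $\frac12\ln\kappa$.

Since $\mathcal B$ is nonincreasing, $b_{\rm e}(\omega)\ge e^\gamma b_{\rm o}(\omega)$. If $\omega_p>0$ everywhere, $\mathcal B$ is strictly decreasing, and for $\gamma>0$ equality holds only when $P=0$.

In vacuum, Eq.~\eqref{main2} gives $b_{\rm e}=e^\gamma b_{\rm o}$. Reference~\cite{GHB} finds $e^{-\gamma}b_{\rm o}$ because it defines the impact parameter through the ray tangent. That tangent makes an angle with the radial direction that is $e^{-2\gamma}$ times the angle of the wave normal, so the two statements agree.

\subsection{Magnetized Plasma}

A magnetic charge magnetizes the plasma, so we must check that the law survives. Fix $\gamma>0$, the density profile and the cyclotron profile in Eq.~\eqref{cur}. Let $b$ range over a compact interval of $(0,\infty)$ that contains both vacuum radii in its interior. As $\omega\to\infty$, uniformly in $r>r_h$,
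\[
X=O(f\omega^{-2}),\qquad Y=O\big(\sqrt f\,r^{-2}\omega^{-1}\big),\qquad YD=O(\omega^{-4}),\qquad D/N=O(\omega^{-3}).
\]
The last estimate holds up to infinity because $\omega_c$ and $N$ both fall off as $r^{-2}$.

Put $A=yN$ and divide Eq.~\eqref{disp} by $N^2$. The result is a real quadratic in $y$ whose coefficients differ by $O(\omega^{-4})$ from those of
\[
(y-1)\big[(\kappa-X)y-\nu(1-X)\big].
\]
The roots of this expression tend to $1$ and $e^{-2\gamma}$, so they are uniformly separated. Each root therefore remains real and moves by $O(\omega^{-4})$. The same is true of $n_r^2=S-yN$.

For $Y=0$, Eqs.~\eqref{omode} and~\eqref{emode} give $\min_r\,n_r^2/(1-X)=1-b^2/b_j^2$ for $j={\rm o},{\rm e}$. It follows that, for some $C$, rays with $b<b_j-C\omega^{-4}$ are still captured, while rays with $b>b_j+C\omega^{-4}$ still turn back. Equations~\eqref{radii} and~\eqref{main2} thus hold in the magnetized plasma up to $O(\omega^{-4})$.

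\subsection{Recovery of the BH Parameters}

The function $r^2/f$ has a unique, nondegenerate minimum $b_c^2$ at the photon sphere $r_{ph}=1/s_0$. Hence
\[
\mathcal B(\epsilon)^2=b_c^2-\epsilon\,r_{ph}^2\,\omega_p^2(r_{ph})+O(\epsilon^2).
\]
Suppose that $\gamma>0$ and $\omega_p(r_{ph})>0$. Then Eq.~\eqref{radii} yields, with or without magnetization,
\begin{equation}
e^\gamma=\frac{b_{\rm e}(\infty)}{b_{\rm o}(\infty)},\qquad
\kappa=\lim_{\omega\to\infty}\frac{1-b_{\rm o}^2(\omega)/b_{\rm o}^2(\infty)}{1-b_{\rm e}^2(\omega)/b_{\rm e}^2(\infty)} .
\end{equation}
The mass follows from the leading high-frequency deflection $4M/b$ of the ordinary mode. Then $b_{\rm o}(\infty)=b_c$ fixes $q$, because $b_c^{-2}=\max W$ is strictly increasing in $q^2$. Inverting Eqs.~\eqref{q} and~\eqref{kappa}, we obtain
\begin{equation}
P^2=e^\gamma q^2\,\frac{\kappa-1}{e^{2\gamma}-1},\qquad Q^2=e^\gamma q^2\,\frac{e^{2\gamma}-\kappa}{e^{2\gamma}-1}.
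\end{equation}
Thus $M$, $\gamma$, $|Q|$ and $|P|$ are all determined, and the density profile is never needed. By comparison, geodesics of the metric determine only $M$ and $q$. The two vacuum light cones add $\gamma$, but cannot separate the charges.

\section{Deflection Angle of the Two Modes in a Plasma Environment}\label{s7}

We return to the unmagnetized plasma, where the orbit equation is $d\phi/dr=-\partial p_r/\partial p_\phi$. For the extraordinary mode, Eq.~\eqref{emode} gives the exact deflection angle
\begin{equation}
\alpha_{\rm e}=-\pi+2e^{-\gamma}\int_{r_0}^\infty\frac{\rho\,dr}{r\sqrt f\,\sqrt{H^2(r)/H^2(r_0)-1}},\label{alpha}
\end{equation}
with
\[
H^2=r^2\Big(\frac{\omega^2}{f}-\Omega_\parallel^2\Big),\qquad \rho^2=\frac{\omega^2-f\Omega_\perp^2}{\omega^2-f\Omega_\parallel^2}.
\]
Here $r_0$ is the outermost root of $H=e^{-\gamma}p_\phi$, assumed simple.

For a homogeneous plasma, define
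\[
\sigma_i=\frac{\Omega_i^2}{\omega^2-\Omega_i^2}\quad(i=\parallel,\perp),\qquad
\hat b=\frac{e^{-\gamma}p_\phi}{\sqrt{\omega^2-\Omega_\parallel^2}},\qquad \eta=1-f=2Ms-q^2s^2 .
\]
Following the method of Ref.~\cite{Jia}, we change the integration variable to $v=s/g(s)$, where $g^2=(1+\sigma_\parallel\eta)/(1-\eta)$. Equation~\eqref{alpha} becomes
\[
\alpha_{\rm e}+\pi=2e^{-\gamma}\int_0^{1/\hat b}\frac{\rho}{g\sqrt f}\,\frac{ds}{dv}\,\frac{\hat b\,dv}{\sqrt{1-\hat b^2v^2}} .
\]
The function $\rho g^{-1}f^{-1/2}ds/dv$ is analytic at $v=0$. By the residue theorem, its $n$th Taylor coefficient equals $[s^n]\,\rho f^{-1/2}g^n$, where $[s^n]$ denotes the coefficient of $s^n$. For large $\hat b$ we may integrate term by term, which gives the convergent series
\begin{align}
\alpha_{\rm e}&=-\pi+2e^{-\gamma}\rho_\infty\sum_{n\ge0}\frac{c_n}{\hat b^{\,n}}\int_0^{\pi/2}\sin^n\theta\,d\theta,\\
c_n&=[s^n]\;(1+\sigma_\perp\eta)^{1/2}(1+\sigma_\parallel\eta)^{(n-1)/2}(1-\eta)^{-(n+1)/2},\nonumber
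\end{align}
where $\rho_\infty^2=(1+\sigma_\parallel)/(1+\sigma_\perp)$. Through second order,
\begin{multline}
\alpha_{\rm e}=-\pi\big(1-e^{-\gamma}\rho_\infty\big)+e^{-\gamma}\rho_\infty\bigg\{\frac{2M(2+\sigma_\perp)}{\hat b}\\
+\frac{\pi}{4\hat b^2}\Big[M^2\big(15+6\sigma_\perp+6\sigma_\parallel-(\sigma_\perp-\sigma_\parallel)^2\big)-q^2\big(3+\sigma_\perp+\sigma_\parallel\big)\Big]\bigg\}+O(\hat b^{-3}).\label{weak}
\end{multline}

The ordinary angle follows by replacing $\Omega_\parallel$ with $\Omega_\perp$ and the explicit factors $e^{-\gamma}$ with $1$. At $\gamma=0$ both angles reduce to the known plasma result \cite{BKT,Crisnejo}. In particular, to first order in $\delta=\omega_p^2/\omega^2$ the plasma correction is $2M\delta/\hat b$, rather than the value $6M\delta/b$ given in Ref.~\cite{SDS}.

The first term of Eq.~\eqref{weak} does not decay with distance. In vacuum it is the constant $-\pi(1-e^{-\gamma})$, which Ref.~\cite{GHB} absorbs into the definition of the angle. In a plasma it depends on frequency precisely when $\gamma>0$ and $P\ne0$. It is therefore a second signature of magnetic charge, and it is not suppressed by $q/M$.

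\section{Conclusion}\label{s8}

We have derived thermal and optical signatures of EDM BHs from the linearized field equations. Unlike the signatures computed from the metric, they are not shared by any RN BH, and they do not fade as $\gamma$ increases.

For the Hawking radiation, we controlled the coupled photon-graviton system uniformly in the multipole number and proved that $L_H\sim Ke^{2\gamma}$. The coefficient is given by a scalar scattering problem and has an explicit positive lower bound.

For light in a plasma, we obtained the dispersion relation \eqref{disp}, the shadow law \eqref{main2} and the deflection series. Given the mass, the two shadows fix the nonlinearity parameter and the magnitudes of both charges.

These results have definite limits. The perturbations must be small compared with the background field, since ModMax theory cannot be linearized about zero field. The luminosity is that of the quantized linear modes in vacuum, and Eq.~\eqref{main1} is asymptotic in $\gamma$, with no rate of convergence claimed. The optical results hold at every $\gamma>0$ within geometric optics, for a static cold plasma, provided that the field of the BH dominates any ambient field along the ray. We have not treated the generalized uncertainty principle, axion or entropy corrections considered in Ref.~\cite{SDS}. Accreting plasmas and the rotating solutions of Ref.~\cite{Barrientos} are natural next cases.

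\section*{Data Availability Statement}

The work is analytical. No data or code were produced.

\end{document}
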